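\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,enumitem}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CB}{\overline{\mathbb{B}}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\TP}{\mathcal{T}}
\newcommand{\DC}{\mathcal{K}}
\newcommand{\HM}{\mathcal{H}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Rtp}{R_{\mathrm{tp}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lmn}{\mathscr{C}^{0,1}_{m,n}}
\newcommand{\Amn}{\mathcal{A}^{\E}_{m,n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}{Corollary}
\theoremstyle{definition}
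\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\title[The number of isotopy types below an energy level]
{Sharp isotopy finiteness for geometric curvature energies,\\ including the scale-invariant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing

\begin{abstract}
We count the ambient isotopy types of compact $m$-dimensional Lipschitz submanifolds of $\R^n$ below a given level of a geometric curvature energy, such as integral Menger curvature or the tangent-point energy. Kolasi\'nski, Strzelecki and von der Mosel proved that this number is finite if the diameter is bounded and the integrability exponent exceeds the scale-invariant one. We show that it is finite at the scale-invariant exponent as well, where no bound on diameter or volume is needed. Below that exponent finiteness fails.

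In the whole range of finiteness, and in every dimension and codimension, we prove upper and lower bounds of matching order. In the scale-invariant case the number of types grows exponentially with the energy, except for curves and surfaces of high codimension, where we also find the exact order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and main results}
In this paper we determine how much topology fits below a given level of a geometric curvature energy. Let $1\le m<n$. Denote by $\Lmn$ the class of nonempty compact sets $\Sigma\subset\R^n$, connected or not, which are locally bilipschitz homeomorphic to open subsets of $\R^m$. For an energy $\E\colon\Lmn\to[0,\infty]$, let $K(E,d)$ be the number of ambient isotopy types in
\[
\Amn(E,d):=\{\Sigma\in\Lmn:\ \E(\Sigma)\le E,\ \diam\Sigma\le d\}.
\]
Kolasi\'nski, Strzelecki and von der Mosel \cite[Theorem 1]{KSvdM} proved that $K(E,d)$ is finite for a large family of energies, provided that the integrability exponent lies strictly above the scale-invariant value. We remove the word `strictly', and we replace their upper estimate by two-sided bounds of the same order.

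Finiteness theorems of this kind go back to Cheeger \cite{Che}. Anderson and Cheeger \cite{AC} allowed a scale-invariant integral of curvature, in the presence of bounds on Ricci curvature, volume and diameter. For embedded submanifolds, Durumeric \cite{Dur} proved isotopy finiteness under a lower bound on the thickness. For knots in $\R^3$, exponential bounds are known for those scale-invariant energies which dominate the average crossing number. These include the M\"obius energy \cite{FHW} and the tangent-point energy with exponent $2$ \cite{BS}. Integral Menger curvature of knots was treated above scale-invariance by Strzelecki, Szuma\'nska and von der Mosel, who asked what happens in the scale-invariant case \cite[Section 1.1]{SSvdM}.

For scale-invariant tangent-point energies, Blatt, Reiter, Schikorra and Vorderobermeier \cite{BRSV} obtained compactness for curves away from finitely many concentration points, and K\"afer \cite{Kae} characterised the energy spaces in all dimensions. More recent work on curvature energies of submanifolds concerns parametrisations \cite{DV} and minimality of spheres \cite{DvdM}. We know of no earlier finiteness theorem for the energies below at the scale-invariant exponent when $m\ge2$.

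We now recall the energies of \cite{KSvdM}. With $\triangle$ denoting the convex hull, put
\[
\DC(x_0,\dots,x_{m+1})=\frac{\HM^{m+1}(\triangle(x_0,\dots,x_{m+1}))}{\diam\{x_0,\dots,x_{m+1}\}^{m+2}},
\qquad
\frac1{\Rtp(x,y)}=\frac{2\dist(y,x+T_x\Sigma)}{|x-y|^2}.
\]
For $p>0$ and $l\in\{1,\dots,m+2\}$ let
\begin{gather*}
\E^l_p(\Sigma)=\int_{\Sigma^l}\ \sup_{x_l,\dots,x_{m+1}\in\Sigma}\DC(x_0,\dots,x_{m+1})^p\,d\HM^m_{x_0}\cdots d\HM^m_{x_{l-1}},\\
\TP_p(\Sigma)=\int_\Sigma\int_\Sigma\Rtp(x,y)^{-p}\,d\HM^m_y\,d\HM^m_x,
\qquad
\TP^G_p(\Sigma)=\int_\Sigma\sup_{y\in\Sigma}\Rtp(x,y)^{-p}\,d\HM^m_x .
\end{gather*}
Throughout, $\E$ is one of these energies and $l$ is its number of integrations. Thus $l=2$ for $\TP_p$ and $l=1$ for $\TP^G_p$. We set
\[
p_0:=ml,\qquad \sigma:=p-p_0,\qquad\text{so that}\qquad \E(\lambda\Sigma)=\lambda^{-\sigma}\E(\Sigma).
\]
If $p<p_0$, then every smooth closed submanifold can be shrunk into $\Amn(E,d)$, and $K(E,d)=\infty$. We therefore assume $p\ge p_0$. By scaling, $K(E,d)$ depends only on $\Lambda:=Ed^\sigma$.

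The answer involves two functions. The first depends on the energy:
\begin{equation}\label{Phi}
\Phi(\Lambda):=
\begin{cases}
\Lambda^{\frac n{n+\sigma}}&\text{if } p>n(l-1),\\[2pt]
\big(\Lambda^p/(\log\Lambda)^\sigma\big)^{\frac1{l(m+\sigma)}}&\text{if } p=n(l-1),\\[2pt]
\Lambda^{\frac p{l(m+\sigma)}}&\text{if } p<n(l-1).
\end{cases}
\end{equation}
The second depends only on the dimensions:
\[
\Psi(t):=
\begin{cases}
e^{t}&\text{if } m\ge3 \text{ or } n\le2m+1,\\
e^{\sqrt t}&\text{if } m=2,\ n\ge6,\\
t&\text{if } m=1,\ n\ge4.
\end{cases}
\]

\begin{introthm}[\textbf{number of isotopy types}]\label{thm:main}
Let $\E\in\{\E^l_p,\TP_p,\TP^G_p\}$ and $p\ge p_0$. There are positive constants $c,C,\Lambda_0$, depending only on $m,n,l,p$, such that
\[
\Psi\big(c\,\Phi(\Lambda)\big)\le K(E,d)\le\Psi\big(C\,\Phi(\Lambda)\big)
\qquad\text{whenever }\Lambda=Ed^\sigma\ge\Lambda_0 .
\]
The same bounds hold for the number of $C^1$-ambient isotopy types of the $C^1$-submanifolds in $\Amn(E,d)$.
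\end{introthm}

Here an ambient isotopy is a continuous family of homeomorphisms of $\R^n$ starting at the identity. A $C^1$-ambient isotopy is a $C^1$ family of diffeomorphisms.

For $p>p_0$ and $d=1$, the estimate of \cite[Remark 6.2]{KSvdM} reads $\log K\le C\Lambda^{2n(p+2\sigma)/\sigma^2}$, with an exponent that blows up as $p\searrow p_0$. The true exponent never exceeds $1$. For example, for $\TP_p$ on links in $\R^3$ the order of $\log K$ is
\[
\Lambda^{\frac p{2p-2}}\quad(2\le p<3),\qquad
\Lambda^{\frac34}(\log\Lambda)^{-\frac14}\quad(p=3),\qquad
\Lambda^{\frac3{p+1}}\quad(p>3).
\]
For $p=p_0$ we have $\Phi(\Lambda)=\Lambda=E$ in all three cases of \eqref{Phi}, and the diameter drops out.

\begin{introcor}[\textbf{scale-invariant energies}]\label{cor:crit}
Let $p=p_0$. For every $E$, the set $\{\Sigma\in\Lmn:\E(\Sigma)\le E\}$ contains only finitely many ambient isotopy types. For large $E$ their number lies between $\Psi(cE)$ and $\Psi(CE)$.
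\end{introcor}

The inverse circumradius of a triangle is at least $4\DC$. Hence the upper bound applies to the classical integral Menger curvature $\mathcal M_3$ of Lipschitz knots, which answers the finiteness part of the question in \cite{SSvdM} for this energy.

One may also fix the volume instead of the diameter. In that case there is only one regime.

\begin{introthm}[\textbf{volume constraint}]\label{thm:vol}
Let $p\ge p_0$ and $\Theta:=(E^mH^\sigma)^{1/(m+\sigma)}$. If $\Theta$ is large, then the number of ambient isotopy types of those $\Sigma\in\Lmn$ with $\E(\Sigma)\le E$ and $\HM^m(\Sigma)\le H$ lies between $\Psi(c\,\Theta)$ and $\Psi(C\,\Theta)$. The same holds for $C^1$-isotopy types of $C^1$-submanifolds.
\end{introthm}

Our proof also yields a good representative of each type. We write $\II$ for the second fundamental form.

\begin{introthm}[\textbf{smooth representatives}]\label{thm:betti}
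Let $p\ge p_0$ and $\Lambda=Ed^\sigma\ge2$. Every $\Sigma\in\Amn(E,d)$ is ambient isotopic to a $C^\infty$-submanifold $\Gamma$ with $\int_\Gamma|\II|^m\,d\HM^m\le C\,\Phi(\Lambda)$. Consequently, the sum of the Betti numbers of $\Sigma$ over any field is at most $C\,\Phi(\Lambda)$.
\end{introthm}

\subsection{The strategy of proofs}
The argument of \cite{KSvdM} rests on $C^{1,\alpha}$ graph patches of uniform size. At $p=p_0$ there are no such patches, since topology can concentrate at arbitrarily small scales at bounded cost. We work instead with flatness in the sense of Reifenberg \cite{Rei}, at a scale which varies from point to point.

Section~\ref{sec:flat} shows that $\Sigma$ is flat wherever its energy is small. The tools, collected in Section~\ref{sec:prelim}, are voluminous simplices and a degree argument. Both are adapted from the regularity theory above scale-invariance \cite{SvdM,Kol}. Flatness at small scales has also been derived from finite M\"obius energy in \cite{KvdM}.

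The energy concentrates in $N\le C\,\Phi(\Lambda)$ balls. As in \cite{AC}, groups of these balls may be separated by annular necks of unbounded modulus. In Section~\ref{sec:iso} we cut out the necks by an isotopy, which untwists the slowly rotating plane inside each of them. What remains is described by a tree of $O(N)$ dyadic cubes, and there are only $e^{O(N)}$ such trees. This is a multiscale version of the cube counting in \cite{Dur,KSvdM}. The bound on the size of the tree is a variant of the estimates of feature size integrals in mesh generation \cite{MPS,She}. The upper bounds are assembled in Section~\ref{sec:upper}.

For the lower bounds, in Section~\ref{sec:lower}, we encode $N$ bits in a chain of standard pieces. We then fold the chain as tightly as its long-range energy allows. The threshold $p=n(l-1)$ is the exponent at which long-range and local contributions balance.

\begin{rem*}
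Constants $c,C>0$ may change from line to line. They depend only on $m,n,l,p$ and on the displayed arguments.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Balls $\B(x,r)$ are open, and $\omega_m$ is the volume of the unit $m$-ball. We put $\A(z,a,b):=\{x:a\le|x-z|\le b\}$ and $\A(a,b):=\A(0,a,b)$. A \emph{plane} is an affine $m$-plane $P$, and $P_\natural$ is the orthogonal projection onto it.

A set $X$ \emph{lies within $\eps$ of} $Y$ if $\dist(\cdot,Y)\le\eps$ on $X$. Two sets $X,Y$ are \emph{$\eps$-close in} $G$ if $X\cap G$ lies within $\eps$ of $Y$ and $Y\cap G$ lies within $\eps$ of $X$.

For $U,V$ in the Grassmannian $G(n,m)$ one has $\|U_\natural-V_\natural\|=\sup\{\dist(e,V):e\in U,\ |e|=1\}$; see \cite[Remark 2.1]{KSvdM}. Hence, if $P,P'$ are planes, $x\in P$, and $P\cap\B(x,r)$ lies within $\theta r$ of $P'$, then
\begin{equation}\label{planes}
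\|DP_\natural-DP'_\natural\|\le2\theta,\qquad |P_\natural y-P'_\natural y|\le\theta\,(r+2|y-x|)\quad\text{for all }y .
\end{equation}

In Sections \ref{sec:prelim} and \ref{sec:flat}, $\Sigma\in\Lmn$ has finite energy. Write $\E(\Sigma)=\int_{\Sigma^l}k_\Sigma(x_0,\dots,x_{l-1})$, and define the \emph{energy measure} on $\R^n$ by
\[
\mu(G):=\int_{(G\cap\Sigma)\times\Sigma^{l-1}}k_\Sigma .
\]
For $l\ge2$ and an interval $I$, let $\mu_I\le\mu$ be the measure obtained by restricting the integral to $|x_0-x_1|\in I$. For $l=1$ let $\mu_I:=\mu$. Since $\mu$ is finite, compactly supported and has no atoms,
\begin{equation}\label{noatoms}
\sup_x\mu(\B(x,s))\to0\qquad\text{as }s\to0 .
\end{equation}

\subsection{Sets that are not flat}
The next lemma is the only lower bound for the integrands that we shall use.

\begin{lem}\label{lem:simplex}
For $\delta\in(0,1)$ there is $\eta_0(\delta)\in(0,\delta/4]$ with the following property. Let $0<\eta\le\eta_0(\delta)$. Let $X\subset\R^n$ be a set with $\diam X\le r$ which does not lie within $\delta r$ of any plane. Suppose that $\HM^m(\Sigma\cap\B(x,\eta r))\ge a>0$ for all $x\in X$. Then, for some $x_0\in X$,
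\[
\mu_{[\delta r/2,\,2r]}\big(\B(x_0,\eta r)\big)\ge c(\delta)\,a^l r^{-p}.
\]
\end{lem}

\begin{proof}
Choose $x_0,\dots,x_{m+1}\in X$ successively, each at distance more than $\delta r$ from the affine hull of its predecessors. Put $B_i=\B(x_i,\eta r)$. If $\eta_0$ is small, then any points $y_i\in B_i$ have mutual distances in $[\delta r/2,2r]$ and satisfy
\begin{equation}\label{wedge}
|(y_1-y_0)\wedge\dots\wedge(y_{m+1}-y_0)|\ge\tfrac12(\delta r)^{m+1}.
\end{equation}
So $\DC(y_0,\dots,y_{m+1})\ge c(\delta)/r$, which gives the claim for $\E^l_p$.

Now let $y_0\in\Sigma\cap B_0$ be a point with a tangent plane. If every $B_i$, $i\ge1$, contained a point $y_i$ within $\theta r$ of $y_0+T_{y_0}\Sigma$, then the left side of \eqref{wedge} would be at most $(m+1)\theta r(2r)^m$. This is impossible for a suitable $\theta=\theta(\delta,m)>0$. Thus $1/\Rtp(y_0,\cdot)\ge\theta/(2r)$ on all of $\Sigma\cap B_i$, for some $i\ge1$ depending on $y_0$. This gives the claim for $\TP_p$ and $\TP^G_p$.
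\end{proof}

\subsection{A degree argument}
For $y\in\Sigma$, let $\beta(y,s)$ be the least $\beta$ such that $\Sigma\cap\CB(y,s)$ lies within $\beta s$ of a plane through $y$. We use the mod $2$ degree of maps between topological manifolds; see \cite[Chapter VIII]{Dold}.

\begin{lem}[\textbf{no holes}]\label{lem:holes}
Let $x\in\Sigma$ and $\delta\le\frac1{10}$. Suppose that $\beta(y,s)\le\delta$ for all $s\le r$ and all $y\in\Sigma$ near $x$. Then $\Sigma$ is $2\delta r$-close in $\B(x,r)$ to a plane through $x$, and $\HM^m(\Sigma\cap\B(x,r))\ge\omega_m(r/4)^m$.
\end{lem}

\begin{proof}
Let $y$ be a point near $x$ at which a bilipschitz parametrisation of $\Sigma$ is differentiable. Assume $y=0$. Put $s_j=2^{-j}r$ and $\Sigma_j=\Sigma\cap\B(0,s_j)$. Choose $V_j\in G(n,m)$ such that $\Sigma\cap\CB(0,s_j)$ lies within $\delta s_j$ of $V_j$, with $V_j=T_0\Sigma$ for large $j$. Let $\pi_j=(V_j)_\natural$.

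On the boundary of $\Sigma_j$ in $\Sigma$ we have $|\pi_j|\ge(1-\delta)s_j$. So $\pi_j\colon\Sigma_j\to V_j$ has the same degree $d_j\in\Z_2$ at all points of $V_j\cap\B(0,(1-\delta)s_j)$. The differential of the parametrisation is injective, and therefore $d_j=1$ for large $j$.

Suppose $d_{j+1}=1$. Then $V_{j+1}\cap\B(0,s_{j+1}/2)$ lies within $\delta s_{j+1}$ of $\Sigma_{j+1}$, hence within $3\delta s_{j+1}$ of $V_j$. As $6\delta<1$, the map $\pi_j\colon V_{j+1}\to V_j$ is an isomorphism. For $w\in\Sigma\cap\A(s_{j+1},s_j)$ we have $|\pi_jw|\ge(1-2\delta)s_{j+1}$. On the boundary of $\Sigma_{j+1}$ we have $|\pi_j-\pi_j\pi_{j+1}|\le\delta s_{j+1}$. By excision and a linear homotopy, $d_j$ equals the degree of $\pi_j\pi_{j+1}$ on $\Sigma_{j+1}$, which is $1$.

By induction $d_0=1$, so $\pi_0(\Sigma_0)\supset V_0\cap\B(0,(1-\delta)r)$. This gives $2\delta r$-closeness in $\B(y,r)$. The same argument with $r/2$ gives $\HM^m(\Sigma\cap\B(y,r/2))\ge\omega_m(r/4)^m$. By Rademacher's theorem we can let $y\to x$, and both claims follow.
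\end{proof}

\section{Flatness and necks}\label{sec:flat}

\begin{prop}[\textbf{small energy implies flatness}]\label{prop:eps}
For $\delta\in(0,\frac15]$ there is $\eps(\delta)>0$ such that the following holds. If $x\in\Sigma$ and $r^\sigma\mu(\B(x,r))\le\eps(\delta)$, then for every $s\le r/4$ the set $\Sigma$ is $\delta s$-close in $\B(x,s)$ to a plane through $x$, and
\[
\HM^m(\Sigma\cap\B(x,s))\ge\omega_m(s/4)^m .
\]
\end{prop}

\begin{proof}
Call a pair $(y,s)$ \emph{admissible} if $y\in\Sigma$ and $|y-x|+3s\le r$. Call it \emph{bad} if, in addition, $\beta(y,s)>\delta/2$. By Lemma~\ref{lem:holes} it suffices to show that there are no bad pairs.

If $(y,s)$ is bad, then $X=\Sigma\cap\CB(y,s)$ does not lie within $\delta s/4$ of any plane. With $\eta=\eta_0(\delta/8)$, Lemma~\ref{lem:simplex} gives
\begin{equation}\label{bad}
s^\sigma\mu(\B(y,2s))\ge c(\delta)\Big(s^{-m}\inf_{w\in X}\HM^m\big(\Sigma\cap\B(w,2\eta s)\big)\Big)^l .
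\end{equation}
As $\Sigma$ is covered by finitely many bilipschitz charts, the right side has a positive lower bound which is independent of the pair, though it depends on $\Sigma$ and $r$. By \eqref{noatoms}, the infimum $s_*$ of the radii of bad pairs is positive.

Choose a bad pair $(y,s)$ with $s<2s_*$. All pairs $(w,u)$ with $w\in\Sigma\cap\B(y,3s/2)$ and $u\le s/2$ are admissible and not bad. So Lemma~\ref{lem:holes} bounds the infimum in \eqref{bad} from below by $\omega_m(\eta s/2)^m$. Hence $r^\sigma\mu(\B(x,r))\ge c(\delta)$, now with a constant independent of $\Sigma$. This is a contradiction if $\eps(\delta)$ is small.
\end{proof}

A \emph{flat cone} is a union of connected components of $V\setminus\{0\}$, where $V\in G(n,m)$. Thus it is empty, or a punctured plane, or, if $m=1$, a ray. In a long annulus without energy concentration, $\Sigma$ looks like a flat cone at all scales outside one interval of bounded ratio.

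\begin{lem}[\textbf{annuli of small energy}]\label{lem:annulus}
For $\delta>0$ there are $M\ge10^5+n$ and $\eps>0$ with the following property. Let $0<a<b$, and suppose that
\[
\big(\tfrac16|x-z|\big)^\sigma\mu\big(\B(x,\tfrac16|x-z|)\big)\le\eps\qquad\text{for all }x\in\Sigma\cap\A(z,a,b).
\]
Then there is $t_0\in[a,b]$ such that, for each $t\in[Ma,t_0/M]\cup[Mt_0,b/M]$, there is a flat cone $\Co_t$ for which $\Sigma$ and $z+\Co_t$ are $\delta t$-close in $\A(z,t/4,4t)$.
\end{lem}

\begin{proof}
Let $z=0$. Take $M\ge\max\{10^5+n,22/\delta\}$ and $\eps\le\eps(1/M)$. Proposition~\ref{prop:eps} then applies at each $x\in\Sigma\cap\A(a,b)$, for all $s\le|x|/24$, with flatness $1/M$. Let $t_0$ be the minimum of $|x|$ on $\Sigma\cap\A(a,b)$, and $t_0=b$ if this set is empty. For $t\in[Ma,t_0/M]$ the empty cone will do. So let $t\in[Mt_0,b/M]$.

\smallskip\noindent\emph{Step 1: a plane through the origin.}
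From $x\in\Sigma\cap\A(a,b)$, move a distance $|x|/30$ along the approximating plane at scale $|x|/24$, in a direction $v$ with $\langle v,x\rangle\ge0$. Near the endpoint there is $x'\in\Sigma$ with $1.0005|x|\le|x'|\le2|x|$. Iterating this from the radius $t_0$, we see that $X:=\Sigma\cap\A(2t/M,8t)$ contains a point of norm at most $4t/M$.

Suppose that $X$ does not lie within $t/M$ of any plane. Apply Lemma~\ref{lem:simplex} with $r=16t$ and $\eta=\min\{\eta_0(\frac1{16M}),\frac1{200M}\}$. Since $\eta r\le|x|/24$ for $x\in X$, the required lower bound on the measure comes from Proposition~\ref{prop:eps}. We obtain $x_0\in X$ with $\mu(\B(x_0,|x_0|/6))\ge c(M)t^{-\sigma}$. For small $\eps$ this contradicts the hypothesis.

So $X$ lies within $t/M$ of a plane. That plane passes within $5t/M$ of the origin. Hence $X$ lies within $6t/M$ of some $V\in G(n,m)$.

\smallskip\noindent\emph{Step 2: the cone.}
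Let $v\in V\cap\A(t/6,6t)$ satisfy $\dist(v,\Sigma)\le t/1000$, and let $x\in\Sigma$ be nearest to $v$. Let $P$ be the approximating plane at $x$ at scale $s=t/200\le|x|/24$. Then $P\cap\B(x,s)$ lies within $s/M$ of $X$, hence within $7t/M$ of $V$. By \eqref{planes} we have $|P_\natural v-v|\le21t/M$, and so $\dist(v,\Sigma)\le22t/M<t/1000$.

By continuity, on each component of $V\cap\A(t/6,6t)$ the function $\dist(\cdot,\Sigma)$ is either everywhere at most $22t/M$ or everywhere greater than $t/1000$. Let $\Co_t$ be the cone spanned by the components of the first kind. Points of $\Sigma\cap\A(t/4,4t)$ project into these components, and the lemma follows.
\end{proof}

\section{Isotopies of approximately flat sets}\label{sec:iso}

No energy appears in this section, and constants depend only on $m$ and $n$. Put $Q_0=[-3,3]^n$ and $\kappa=10^{-3}$.

\begin{defin}
A \emph{$\delta$-sketch} is a pair $(X,\rho)$, where $X\subset Q_0$ is compact and nonempty and $\rho\colon\R^n\to(0,\infty)$ satisfies $\lip(\rho)\le\frac1{100}$, such that for each $x\in X$ the set $X$ is $\delta\rho(x)$-close in $\B(x,20\rho(x))$ to a plane $P_x\ni x$. Its \emph{complexity} is
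\[
I(\rho):=\int_{Q_0}\rho^{-n}\,dx .
\]
Two $\delta$-sketches $(X,\rho)$ and $(X',\rho')$ are \emph{adjacent} if $\frac13\le\rho/\rho'\le3$ on $X\cup X'$, $\dist(\cdot,X')\le\delta\rho$ on $X$, and $\dist(\cdot,X)\le\delta\rho'$ on $X'$.
\end{defin}

The set $X$ need not be a manifold, which leaves us free to cut and paste. Note that $\rho\le\diam X$ on $X$ if $\delta$ is small. The next lemma is a form of Reifenberg's theorem \cite{Rei} with variable scale. The description of the smooth approximation as a zero set is borrowed from \cite{FMN}.

\begin{lem}[\textbf{smoothing}]\label{lem:smooth}
There is $\delta_0\in(0,\frac1{10})$ such that one can assign to each $\delta_0$-sketch a closed $m$-dimensional $C^\infty$-submanifold $\Gamma(X,\rho)\subset\R^n$ with the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\int_{\Gamma(X,\rho)}|\II|^m\,d\HM^m\le C\,I(\rho)$.
\item Adjacent sketches give smoothly ambient isotopic manifolds.
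\item If $(X,2^{-k}\rho)$ is a $\delta_0$-sketch for every $k\ge0$, then $X$ is ambient isotopic to $\Gamma(X,\rho)$. If moreover $X$ is a $C^1$-submanifold, then the isotopy can be chosen of class $C^1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\delta=\delta_0$. The constants below do not depend on $\delta$.

\smallskip\noindent\emph{Step 1: construction.}
Choose a maximal family of points $x_i\in X$ such that the balls $\B(x_i,\rho_i/4)$, where $\rho_i=\rho(x_i)$, are disjoint. There are at most $C\,I(\rho)$ of them, and the balls $\B(x_i,0.51\rho_i)$ cover $X$. The balls $\B(x_i,6\rho_i)$ have bounded overlap, and overlapping ones have comparable radii. Put $U_s=\bigcup_{x\in X}\B(x,s\rho(x))$, so that $U_4\subset\bigcup_i\B(x_i,5\rho_i)$.

Take $\phi_i\in C^\infty_0(\B(x_i,6\rho_i))$ with $\sum\phi_i=1$ on $U_4$ and $|D^k\phi_i|\le C\rho_i^{-k}$ for $k\le3$. Set
\[
\ell_x:=\Id-(P_x)_\natural,\qquad F:=\sum_i\phi_i\,\ell_{x_i}.
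\]
Let $x\in X$. If $\B(x_i,6\rho_i)$ meets $\B(x,4\rho(x))$, then $\B(x_i,2\rho_i)\subset\B(x,20\rho(x))$. In that case $P_{x_i}\cap\B(x_i,\rho_i)$ lies within $C\delta\rho(x)$ of $P_x$. By \eqref{planes},
\begin{equation}\label{Fest}
|D^k(F-\ell_x)|\le C\delta\rho(x)^{1-k}\quad\text{on }\B(x,4\rho(x)),\qquad k=0,1,2,3 .
\end{equation}
In particular, $DF$ is close to the compact smooth manifold of orthogonal projections of rank $n-m$. Let $\Pi(y)$ be the point of that manifold nearest to $DF(y)$, and define
\[
\Gamma(X,\rho):=\{y\in U_4:\ \Pi(y)F(y)=0\}.
\]

Fix $x\in X$ and let $V=P_x-x$. On $\B(x,4\rho(x))$ the projection $V^\perp_\natural$ is injective on the image of $\Pi$. So $\Pi F$ has the same zeros there as the $V^\perp$-valued map $G:=V^\perp_\natural\Pi F$. After scaling to $\rho(x)=1$, \eqref{Fest} gives $\|G-\ell_x\|_{C^2}\le C\delta$. Hence all zeros in this ball lie within $C\delta\rho(x)$ of $P_x$, and thus of $X$. It follows that $\Gamma(X,\rho)$ is compact.

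By the implicit function theorem, the part of $\Gamma(X,\rho)$ over $P_x\cap\B(x,0.9\rho(x))$ in this ball is a graph whose scaled $C^2$-norm is at most $C\delta$. Each such graph contributes at most $C$ to $\int|\II|^m$, and those centred at the $x_i$ cover the manifold. This proves (i).

\smallskip\noindent\emph{Step 2: adjacent sketches.}
Let $F'$ be the map constructed from an adjacent sketch $(X',\rho')$. For $x\in X$ pick $x'\in X'$ with $|x-x'|\le\delta\rho(x)$. Then $\B(x,\rho(x))\subset\B(x',4\rho'(x'))$, and $P_x\cap\B(x,\rho(x))$ lies within $C\delta\rho(x)$ of $P'_{x'}$. Thus all the maps $F_t=(1-t)F+tF'$, $t\in[0,1]$, satisfy \eqref{Fest} on $\B(x,\rho(x))$, with a larger constant $C$.

Define $\Pi_t$ and $G_t$ as before, and let $\Gamma_t$ be the zero set of $\Pi_tF_t$ in $U_1$. Then $\Gamma_0=\Gamma(X,\rho)$. Also $\Gamma_1=\Gamma(X',\rho')$, because the latter set is contained in $U_1$. As in Step 1, $\{(y,t):y\in\Gamma_t\}$ is a compact smooth manifold, and each $\Gamma_t$ lies in $\bigcup_i\B(x_i,0.6\rho_i)$.

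On $\B(x,\rho(x))$ consider the vector field
\[
v_{x,t}:=-\big(DG_t|_{V^\perp}\big)^{-1}\partial_tG_t .
\]
It satisfies $|v_{x,t}|\le C\delta\rho(x)$ and $\|Dv_{x,t}\|\le C\delta$, and $(v_{x,t},1)$ is tangent to the manifold just described. Patch the fields $v_{x_i,t}$ by cut-off functions which are supported in $\B(x_i,\rho_i)$, have gradients at most $C/\rho_i$, and sum to $1$ on $\bigcup_i\B(x_i,0.6\rho_i)$. The flow of the resulting field carries $\Gamma_0$ to $\Gamma_1$, which proves (ii). For small $\delta$, this flow consists of $\frac32$-bilipschitz maps which move points by at most $\max_X\rho$.

\smallskip\noindent\emph{Step 3: the limit.}
Under the hypothesis of (iii), put $\Gamma^k=\Gamma(X,2^{-k}\rho)$. Consecutive sketches are adjacent. Concatenating the flows of Step 2, we obtain diffeomorphisms $H_t$, $t\in[0,\infty)$, such that $H_k(\Gamma^0)=\Gamma^k$, the map $H_k$ is $(3/2)^k$-bilipschitz, and
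\[
|H_t-H_k|\le2^{1-k}\max_X\rho\qquad\text{for }t\ge k .
\]
So $H_t$ converges uniformly to a map $H_\infty$. For $y\ne y'$ and large $k$,
\[
|H_\infty(y)-H_\infty(y')|\ge(2/3)^k|y-y'|-2^{2-k}\max_X\rho>0 .
\]
Being injective and proper, $H_\infty$ is a homeomorphism of $\R^n$ by invariance of domain. Since $\Gamma^k\to X$ in Hausdorff distance, $H_\infty(\Gamma^0)=X$.

If $X$ is of class $C^1$, we stop at a large $k$ and put $\rho_k=2^{-k}\rho$. At scale $\rho_k(x)$ near any $x\in X$, both $X$ and $\Gamma^k$ are graphs over the approximating plane, with scaled $C^1$-norm at most $C\delta$. For $\Gamma^k$ the same is true of the $C^2$-norm. Hence the nearest point projection $\pi$ onto $\Gamma^k$ is smooth on the balls $\B(x,\rho_k(x)/10)$ and maps $X$ diffeomorphically onto $\Gamma^k$. So $X=\{y+\xi(y):y\in\Gamma^k\}$ for a $C^1$ normal field $\xi$ with $|\xi|\le C\delta\rho_k$ and $\|D\xi\|\le C\delta$. Take a cut-off function $\chi$ supported in the union of these balls, with $\chi=1$ on $\Gamma^k$ and $|D\chi|\le C/\rho_k$. The maps $\Id+t\chi\cdot(\xi\circ\pi)$ are $C^1$-close to the identity, and they form a $C^1$-ambient isotopy from $\Gamma^k$ to $X$.
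\end{proof}

From now on, `sketch' means `$\delta_0$-sketch'.

\begin{lem}[\textbf{counting}]\label{lem:count}
The manifolds $\Gamma(X,\rho)$ with $I(\rho)\le I$ fall into at most $e^{CI}$ smooth ambient isotopy types.
\end{lem}

\begin{proof}
Starting from $Q_0$, divide a closed cube $Q$ into $2^n$ equal cubes whenever $\diam Q>\delta_0\min_Q\rho$. The cube $Q_0$ itself is divided, and the process ends with a finite tree. Each leaf $Q$ has a parent that was divided, so
\begin{equation}\label{leaf}
\diam Q\le\delta_0\,\rho\le3\diam Q\qquad\text{on }Q .
\end{equation}
Thus each leaf contributes at least $c$ to $I(\rho)$, and the tree has at most $CI$ vertices.

List the vertices in depth-first order. Record for each whether it is divided, is a leaf meeting $X$, or is a leaf missing $X$. This gives a word of length at most $CI$ in three letters, and the word determines the labelled tree. By \eqref{leaf}, two sketches with the same word are adjacent. Now apply Lemma~\ref{lem:smooth}(ii).
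\end{proof}

\begin{defin}
An annulus $A=\A(z,a,b)\subset Q_0$ with $0<a<b$ is a \emph{$\delta$-neck} of a sketch $(X,\rho)$ if
\begin{enumerate}[label=\rm(\roman*)]
\item $\rho(x)=\kappa|x-z|$ on $A^+:=\A(z,a/5,5b)$, and
\item for each $t\in[a,b]$ there is a flat cone $\Co_t$ such that $X$ and $z+\Co_t$ are $\delta t$-close in $\A(z,t/4,4t)$.
\end{enumerate}
\end{defin}

\begin{lem}[\textbf{removal of necks}]\label{lem:surgery}
There is $\delta_1>0$ with the following property. Let $A_1,\dots,A_J$ be $\delta_1$-necks of a sketch $(X,\rho)$, with $A_1^+,\dots,A_J^+$ pairwise disjoint. Then there is a sketch $(X',\rho')$ such that $\Gamma(X',\rho')$ is smoothly ambient isotopic to $\Gamma(X,\rho)$ and
\[
I(\rho')=\int_{Q_0\setminus\bigcup_jA_j}\rho^{-n}\,dx .
\]
\end{lem}

\begin{proof}
We first remove one neck. Use coordinates in which $A_1=\A(a,b)$.

If $t,t'\in[a,b]$ and $t/2\le t'\le t$, then $\Co_t$ and $\Co_{t'}$ are $2\delta_1t$-close in $\A(t/2,t)$. So they are of the same kind and differ by a rotation within $C\delta_1$ of the identity. Compose these rotations along the radii $2^{-i}b$ and interpolate. This gives a continuous path $g_t\in SO(n)$, $t\in[a,b]$, such that $g_b=\Id$ and the cones $g_t\Co_t$ and $\Co_b$ are $C\delta_1$-close in the unit ball. Put $S_t=\frac bt\,g_t$ and
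\[
X_t:=\big(X\setminus\B(0,b)\big)\cup S_t\big(X\cap\CB(0,t)\big),\qquad
\rho_t:=\begin{cases}\rho&\text{outside }\B(0,b),\\ \frac bt\,\rho\circ S_t^{-1}&\text{in }\B(0,b).\end{cases}
\]
Then $\rho_t(x)=\kappa|x|$ on $\A(b/5,5b)$ and $\lip(\rho_t)\le\frac1{100}$. The set $X_t\subset Q_0$ is compact. It is nonempty, because either $\Co_b\neq\emptyset$ or no point of $X$ is discarded. Moreover,
\begin{equation}\label{seam}
X_t\text{ and }\Co_b\text{ are $C\delta_1b$-close in }\A(b/3,3b).
\end{equation}
Indeed, this holds on each side of the sphere $\partial\B(0,b)$ separately, and points of $\Co_b$ near the sphere can first be moved radially by $C\delta_1b$.

We check that $(X_t,\rho_t)$ is a sketch. At points of $X_t\cap\A(b/2,2b)$ the flatness condition follows from \eqref{seam}, if $\delta_1$ is small compared to $\kappa\delta_0$. At any other point $x\in X_t$, the ball $\B(x,21\rho_t(x))$ misses $\partial\B(0,b)$. There the condition is inherited from $(X,\rho)$ with the same constant $\delta_0$.

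For $|t-t'|$ small, uniformly in $t$, the sketches $(X_t,\rho_t)$ and $(X_{t'},\rho_{t'})$ are adjacent. In $\A(b/2,b)$ this follows from \eqref{seam}, and in $\B(0,b/2)$ from the continuity of $S_t$ and $\rho_t$ in $t$. Outside $\CB(0,b)$ nothing changes. Since $(X_b,\rho_b)=(X,\rho)$, the manifolds $\Gamma(X_a,\rho_a)$ and $\Gamma(X,\rho)$ are smoothly ambient isotopic. The measure $\rho^{-n}dx$ is preserved by our rescaling, so $I(\rho_a)=\int_{Q_0\setminus A_1}\rho^{-n}$.

Each remaining $A_j^+$ is connected. So it lies either in $\B(0,a/5)$, where it is moved by the similarity $S_a$, or outside $\CB(0,5b)$, where it is left alone. We thus obtain $J-1$ necks of $(X_a,\rho_a)$ with the same $\delta_1$, with disjoint enlargements, and with unchanged contributions to the complexity. Induction on $J$ completes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

Let $M$ and $\eps$ be given by Lemma~\ref{lem:annulus} for $\delta=\delta_1$. Decrease $\eps$ so that $\eps\le\eps(\delta_0/20)$. Let $\Sigma\in\Lmn$ have finite energy. After a translation and a dilation, we may assume that $0\in\Sigma$ and $\diam\Sigma=1$. If the original manifold was in $\Amn(E,d)$, then now $\E(\Sigma)\le\Lambda$.

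\subsection{Concentration balls}
For $x\in\Sigma$ put
\[
R(x):=\max\{r\in(0,1]:\ r^\sigma\mu(\B(x,r))\le\eps\}.
\]
By \eqref{noatoms}, $\inf_\Sigma R>0$. We choose disjoint balls $\CB(z_i,r_i)$, with $z_i\in\Sigma$ and $r_i=R(z_i)$, as follows. At each step, among the balls $\CB(x,R(x))$ disjoint from the previous ones, take one whose radius is at most twice the infimum of their radii. The process stops after $N=N(\Sigma)$ steps. For $x\in\Sigma$, the first chosen ball that meets $\CB(x,R(x))$ has $r_i\le2R(x)$, and so
\begin{equation}\label{vitali}
|x-z_i|+r_i\le5R(x).
\end{equation}
At most one of the radii equals $1$. All the others satisfy
\begin{equation}\label{quantum}
r_i^\sigma\,\mu(\CB(z_i,r_i))\ge\eps .
\end{equation}

\begin{prop}\label{prop:N}
We have $N\le1+C\big(\E(\Sigma)^m\HM^m(\Sigma)^\sigma\big)^{1/(m+\sigma)}$. If $\E(\Sigma)\le\Lambda$ and $\Lambda\ge2$, then also $N\le C\,\Phi(\Lambda)$.
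\end{prop}

\begin{proof}
By \eqref{quantum}, $\sum_{r_i<1}r_i^{-\sigma}\le\E(\Sigma)/\eps$. By Proposition~\ref{prop:eps}, $\sum r_i^m\le C\HM^m(\Sigma)$. H\"older's inequality gives the first claim. It contains the second if $\sigma=0$, so assume $\sigma>0$.

Let $N_k$ be the number of $i$ with $2^{-k-1}\le r_i<2^{-k}$. From \eqref{quantum} and from the disjointness of the balls,
\begin{equation}\label{Nk}
N_k\le C\Lambda2^{-k\sigma},\qquad N_k\le C2^{kn}.
\end{equation}

\smallskip\noindent\emph{Step 1: long-range interactions.}
We claim that for $l\ge2$,
\begin{equation}\label{long}
\big(N_k2^{-km}\big)^l\sum_{j=0}^k2^{j(p-n(l-1))}\le C\Lambda .
\end{equation}
Fix $k$. By Proposition~\ref{prop:eps} there is a measure $\nu\le\HM^m\llcorner\Sigma$ which gives mass exactly $c\,2^{-km}$ to each of the $N_k$ balls under consideration and vanishes elsewhere. Let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$, and put
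\[
S_j:=2^{jp}\sum_{Q\in\mathcal D_j}\nu(Q)^l .
\]
Let $h$ be a positive integer, to be fixed below. Put $\delta=2^{-h}$, and let $\eta\le\eta_0(\delta)$ be a power of $\frac12$ depending only on $h$ and $m$.

Take $Q\in\mathcal D_j$ with $\nu(Q)>0$, and let $r=\diam Q$. Consider the dyadic subcubes of $Q$ of side $\eta2^{-j}$ and mass at least $\frac12\eta^n\nu(Q)$. Together they carry at least half the mass of $Q$. Let $X$ be the set of their centres.

If $X$ lies within $\delta r$ of a plane, then these subcubes are covered by $C2^{hm}$ cubes of $\mathcal D_{j+h}$. H\"older's inequality then gives
\[
\nu(Q)^l\le C2^{hm(l-1)}\sum_{Q'\in\mathcal D_{j+h},\ Q'\subset Q}\nu(Q')^l .
\]
Otherwise Lemma~\ref{lem:simplex} gives $2^{jp}\nu(Q)^l\le C(h)\,\mu_{I_j}(\tilde Q)$, where $I_j=[\delta r/2,2r]$ and $\tilde Q$ is the $r$-neighbourhood of $Q$. Summing over $Q$, we obtain
\[
S_j\le C\,2^{-h(p-m(l-1))}S_{j+h}+C(h)\,\mu_{I_j}(\R^n).
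\]
Since $p-m(l-1)\ge1$, we can fix $h$ so that the first coefficient is at most $\frac12$. The intervals $I_j$ have bounded overlap, so $\sum_j\mu_{I_j}(\R^n)\le C\Lambda$. For $k<j\le k+h$, each cube of $\mathcal D_j$ has mass at most $C2^{-km}$, and therefore $S_j\le CN_k2^{k\sigma}\le C\Lambda$ by \eqref{Nk}. Summing over $0\le j\le k$ and absorbing, we find $\sum_{j=0}^kS_j\le C\Lambda$.

On the other hand, $\nu$ is carried by at most $C2^{jn}$ cubes of $\mathcal D_j$. By H\"older's inequality, $S_j\ge c\,2^{j(p-n(l-1))}(N_k2^{-km})^l$. This proves \eqref{long}.

\smallskip\noindent\emph{Step 2: summation.}
In the three cases of \eqref{Phi}, the estimates \eqref{Nk} and \eqref{long} give $N_k\le C\gamma_k$ with, respectively,
\[
\gamma_k=2^{kn},\qquad \gamma_k=\Big(\frac\Lambda{k+1}\Big)^{1/l}2^{km},\qquad \gamma_k=\Lambda^{1/l}2^{km}.
\]
Use this bound for $k\le k_0$ and the first bound of \eqref{Nk} for $k>k_0$. We get $N\le1+C\gamma_{k_0}+C\Lambda2^{-k_0\sigma}$. Choose $k_0\ge0$ so that $2^{k_0}$ is comparable to, respectively,
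\[
\Lambda^{\frac1{n+\sigma}},\qquad\big(\Lambda^{l-1}\log\Lambda\big)^{\frac1{l(m+\sigma)}},\qquad\Lambda^{\frac{l-1}{l(m+\sigma)}} .
\]
In each case both terms are comparable to $\Phi(\Lambda)$.
\end{proof}

\subsection{Clusters}
Let $e_1$ be the first coordinate vector, and put
\[
Z:=\{\pm e_1\}\cup\{z_i,\ z_i+r_ie_1:\ i\le N\}\subset\CB(0,2).
\]
Let $\rho_Z(x)$ be the distance from $x$ to the second nearest point of $Z$. This function is positive and $1$-Lipschitz. By \eqref{vitali},
\begin{equation}\label{rhoZ}
\rho_Z\le5R\qquad\text{on }\Sigma .
\end{equation}
For $Y\subsetneq Z$ with $\#Y\ge2$, fix a point $z_Y\in Y$ and set
\[
a_Y:=10\diam Y,\qquad b_Y:=\tfrac1{10}\dist(Y,Z\setminus Y),\qquad A_Y:=\A(z_Y,a_Y,b_Y).
\]
We call $Y$ a \emph{cluster} if $a_Y<b_Y$.

\begin{lem}\label{lem:cluster}
There are at most $\#Z$ clusters. Their annuli $A_Y$ are pairwise disjoint, and $\big|\rho_Z(x)-|x-z_Y|\big|\le a_Y/10$ on $A_Y$. Moreover, $\int_G\rho_Z^{-n}\le C\,\#Z$, where
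\[
G:=Q_0\setminus\bigcup_Y\A(z_Y,Ma_Y,b_Y/M).
\]
\end{lem}

\begin{proof}
Two clusters are either disjoint or nested, which bounds their number. Let $x\in A_Y$ and $u=|x-z_Y|$. The distances from $x$ to the points of $Y$ differ from $u$ by at most $a_Y/10\le u/10$. All other points of $Z$ are at distance at least $9u$. This gives the estimate for $\rho_Z$. It also shows that $Y=Z\cap\B(x,2\rho_Z(x))$ is determined by $x$, so the annuli are disjoint.

Order $Z$ as $w_1,w_2,\dots$, each point being as far as possible from its predecessors. Then $\tau_j:=\dist(w_j,\{w_1,\dots,w_{j-1}\})$, with $\tau_1=\infty$, is nonincreasing.

Let $x\in G$, $s=\rho_Z(x)\le4\sqrt n$, and $Y=Z\cap\B(x,30Ms)$. Suppose $\diam Y<s/(30M)$. Then $Y\ne Z$, $s/2\le|x-z_Y|\le2s$, $Ma_Y\le s/3$ and $b_Y\ge2Ms$. So $Y$ is a cluster and $x\notin G$, a contradiction. Hence $Y$ contains two points at distance at least $s/(30M)$.

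Every point of $Z$ is at distance less than $s/(60M)$ from some $w_j$ with $\tau_j\ge s/(60M)$. Our two points thus give indices $i<j$ with
\[
\frac s{60M}\le\tau_j\le|w_i-w_j|\le61Ms,\qquad|x-w_j|\le31Ms .
\]
So $G$ is covered by the sets $\{x:|x-w_j|\le C\tau_j,\ \rho_Z(x)\ge c\tau_j\}$, $j\ge2$. Each of them contributes at most $C$ to the integral.
\end{proof}

\subsection{Proof of the upper bounds}

\begin{prop}\label{prop:model}
There is a sketch $(X',\rho')$ with $I(\rho')\le C\,N(\Sigma)$ such that $\Sigma$ is ambient isotopic to $\Gamma(X',\rho')$. The isotopy is of class $C^1$ if $\Sigma$ is.
\end{prop}

\begin{proof}
For each cluster put $\chi_Y:=\min\{1,\dist(\cdot,\R^n\setminus A_Y)/a_Y\}$, and define
\[
\rho(x):=\kappa\Big(\rho_Z(x)+\sum_Y\chi_Y(x)\big(|x-z_Y|-\rho_Z(x)\big)\Big).
\]
By Lemma~\ref{lem:cluster}, $\lip(\rho)\le2\kappa$ and $\frac12\kappa\rho_Z\le\rho\le2\kappa\rho_Z$. Also $\rho(x)=\kappa|x-z_Y|$ on $\A(z_Y,2a_Y,b_Y-a_Y)$. By \eqref{rhoZ} we have $20\rho\le R/5$ on $\Sigma$. So Proposition~\ref{prop:eps} shows that all pairs $(\Sigma,2^{-k}\rho)$ are sketches. By Lemma~\ref{lem:smooth}(iii), $\Sigma$ is ambient isotopic to $\Gamma(\Sigma,\rho)$ in the required sense.

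For $x\in\Sigma\cap A_Y$ we have $R(x)\ge\rho_Z(x)/5\ge|x-z_Y|/6$. Hence Lemma~\ref{lem:annulus} applies to $A_Y$ and gives a radius $t_Y\in[a_Y,b_Y]$. Consider the annuli
\[
\A(z_Y,Ma_Y,t_Y/M)\qquad\text{and}\qquad\A(z_Y,Mt_Y,b_Y/M),
\]
discarding those with empty interior. They are $\delta_1$-necks of $(\Sigma,\rho)$, and their enlargements are pairwise disjoint.

Their complement in $Q_0$ is covered by $G$ and by the sets $A_Y\cap\A(z_Y,t_Y/M,Mt_Y)$. Each of the latter contributes at most $C$ to $I(\rho)$. By Lemma~\ref{lem:cluster}, the integral of $\rho^{-n}$ over this complement is at most $C\,\#Z\le CN$. Lemma~\ref{lem:surgery} now gives the sketch $(X',\rho')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
The first claim follows from Propositions~\ref{prop:N} and~\ref{prop:model} and Lemma~\ref{lem:smooth}(i). The second follows from the Chern--Lashof inequality \cite{CL}: the total absolute curvature of a closed submanifold, which is at most $C\int|\II|^m$, is at least the sum of its Betti numbers.
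\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:vol}]
By Proposition~\ref{prop:N}, it suffices to show that the manifolds with $N(\Sigma)\le N$ fall into at most $\Psi(CN)$ types. Proposition~\ref{prop:model} and Lemma~\ref{lem:count} give the bound $e^{CN}$ in all dimensions.

Suppose now that $m\le2$ and $n\ge2m+2$. By Whitney's theorem \cite{Whi} and isotopy extension \cite[Chapter 8]{Hir}, diffeomorphic closed smooth $m$-submanifolds of $\R^n$ are then smoothly ambient isotopic. As in the previous proof, the mod $2$ Betti numbers of our smooth representatives sum to at most $CN$. For $m=1$ this leaves at most $CN$ types. For $m=2$, the diffeomorphism type is determined by two partitions of integers not exceeding $CN$, one for the orientable components and one for the others. There are at most $e^{C\sqrt N}$ such pairs.
\end{proof}

\section{Lower bounds}\label{sec:lower}

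Put $v_\Sigma(s):=\sup_x\HM^m(\Sigma\cap\B(x,s))$. We call a closed smooth submanifold \emph{$L$-tame} if $v_\Sigma(1)\le L$ and
\[
\dist(y,x+T_x\Sigma)\le L|x-y|^2\qquad\text{for all }x,y\in\Sigma .
\]
For such a manifold, $1/\Rtp\le2L$ and $\DC\le CL$. Both quantities are also at most $C$ divided by the diameter of their set of arguments. Hence $k_\Sigma\le C(L)(1+\max_i|x_i-x_0|)^{-p}$, and
\begin{equation}\label{tame}
\E(\Sigma)\le C(L)\,\HM^m(\Sigma)\sum_{j\ge0}2^{-jp}\,v_\Sigma(2^j)^{l-1}.
\end{equation}

\begin{prop}[\textbf{examples}]\label{prop:examples}
There are $c,L>0$, depending only on $m$ and $n$, such that for all large $N$ and all $D\in[N^{1/n},N^{3/4}]$ there are at least $\Psi(cN)$ pairwise non-isotopic $L$-tame manifolds with
\begin{equation}\label{growth}
\diam\Sigma\le LD,\qquad v_\Sigma(s)\le L\min\big\{N,\ s^{4/3}+N(s/D)^n\big\}\quad\text{for }s\ge1 .
\end{equation}
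\end{prop}

\begin{proof}
Steps 1 and 2 treat $(m,n)\ne(1,2)$, and Step 3 treats curves in the plane.

\smallskip\noindent\emph{Step 1: straight chains.}
We construct $\Psi(cN)$ non-isotopic manifolds in $[0,CN]\times\B^{n-1}(0,1)$. After a fixed rescaling, each of the following families lies in such a cylinder. Its members are assembled along the axis from translates of finitely many fixed smooth pieces, so they are uniformly tame. We call such manifolds \emph{chains}.

\smallskip
(a) Let $m\ge3$. Let $H\subset\R^m$ be a smooth regular neighbourhood of a planar figure eight, so that $H_1(H)=\Z^2$. Sliding one handle over the other gives two smooth isotopies of $\R^m$, stationary near both ends, which carry $H$ back to itself and induce the maps
\[
(a,b)\mapsto(a+b,b)\qquad\text{and}\qquad(a,b)\mapsto(a,a+b)
\]
on $H_1(H)$. Stack $N+1$ traces of $H$ under these isotopies in $\R\times\R^m$, beginning with the second one. At each end attach a $2$-handle along the first loop of the figure eight, and round the corners in a fixed way. We obtain a smooth compact domain $W\subset\R^{m+1}$, which is homotopy equivalent to a figure eight with two $2$-cells.

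Let $(a,b)$ be the image of $(1,1)$ under the last $N$ maps. Then
\[
H_1(W)=\Z^2/\langle(1,0),(a,b)\rangle=\Z/b,\qquad H^2(W)=\Z/b .
\]
Put $\Sigma=\partial W\subset\R^{m+1}\subset\R^n$. By the Mayer--Vietoris sequence and Alexander duality, $\Sigma$ is connected and $H_1(\Sigma)\cong H_1(W)\oplus H^{m-1}(W)$. This group has order $b^2$ if $m=3$, and order $b$ if $m\ge4$.

The $2^N$ words give distinct pairs $(a,b)$, since the Euclidean algorithm recovers the word. The set of these pairs is symmetric in $a$ and $b$. So $b$ takes at least $2^{N/2}$ values.

\smallskip
(b) Let $m\le2$ and $3\le n\le2m+1$. Write $\R^n=\R\times\R^{q_0}\times\R^{q_1}$ with $1\le q_0,q_1\le m$. For an interval $I$ of the first axis and $i\in\Z_2$, let $S^i(I)$ be the round $q_i$-sphere in $\R\times\R^{q_i}$ having $I$ as a diameter. If exactly one endpoint of $I$ lies in $I'$, then $S^0(I)$ and $S^1(I')$ have linking number $\pm1$. Spheres whose intervals are disjoint or strictly nested are separated by a round hypersphere.

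Given $T\subset\{2,\dots,N+1\}$, take the union of the spheres
\[
S^{j}([3j,3j+4]),\quad0\le j\le N+3,\qquad\text{and}\qquad S^{j+1}([3j-\tfrac12,3j+\tfrac12]),\quad j\in T .
\]
If $m=2$, replace each circle by a thin torus around it. Join two components by an edge if they carry cycles with nonzero linking number. The resulting graph is an isotopy invariant. It is a path with an extra leaf at each position in $T$, and it determines $T$ up to reversal. This gives at least $2^{N-1}$ types.

\smallskip
(c) Let $m\le2$ and $n\ge2m+2$. For $m=1$, take rows of $1,\dots,N$ circles. For $m=2$, take a row of orientable surfaces, built from caps and handles, whose genera form a partition of $N$. There are at least $e^{c\sqrt N}$ partitions.

\smallskip\noindent\emph{Step 2: folding.}
Define $h\in[1,D]$ by $h^{n-1}=D^n/N$. Take a path which runs along the edges of the grid $100h\cdot\{1,\dots,k\}^n$ and visits each vertex once. With $k$ a large fixed multiple of $D/h$, rounded up, this path is longer than our cylinder and has diameter at most $CD$. Its length in any ball of radius $s\ge1$ is at most
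\[
C\big(s+s^nh^{1-n}\big)=C\big(s+N(s/D)^n\big).
\]
Round its corners by a fixed smooth arc, so that the tube of radius $2$ around it is embedded.

A parallel normal frame gives an orientation-preserving embedding of the cylinder into this tube. The embedding has bounded first and second derivatives and is uniformly locally bilipschitz. Points at distance at least $1$ have images at distance at least $c$. Therefore the images of the chains are uniformly tame and satisfy \eqref{growth}. By the disc theorem \cite[Chapter 8]{Hir}, the embedding is the end of an ambient isotopy, so the isotopy types are unchanged.

\smallskip\noindent\emph{Step 3: curves in the plane.}
Choose integers $0\le k_1\le J$ such that $4^J$ is comparable to $N$ and $2^{J+k_1/2}$ is comparable to $D$. Put
\[
D_0=100,\qquad D_k=2D_{k-1}+100\,u_k,\qquad
u_k=\begin{cases}2^{3k/2}&\text{for }k\le k_1,\\2^{k/2}&\text{for }k>k_1.\end{cases}
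\]
Then $D_k$ is comparable to $2^{k+\min\{k,k_1\}/2}$.

A pattern of generation $0$ consists of $1$, $2$, $3$ or $4$ fixed concentric circles in a square of side $D_0$. A pattern of generation $k$ lies in a square of side $D_k$. It consists of four patterns of generation $k-1$, whose squares form a central block, and of one enclosing curve. This curve is the middle line of the remaining margin, with its corners rounded by a fixed arc. It is convex and has distance at least $2^{k/2}$ from all other curves. All patterns are uniformly tame.

The nesting tree is an isotopy invariant. So the number $T_k$ of types in generation $k$ satisfies $T_0=4$ and $T_k\ge T_{k-1}^4/24$. This gives $T_J\ge(4/3)^{4^J}$.

A pattern of generation $k$ has length at most $C\sum_{i\le k}4^{k-i}D_i\le C4^k$. In a pattern $\Sigma$ of generation $J$, a ball of radius $D_k$, $k\le J$, meets a bounded number of squares of each generation $i\ge k$. If it meets an enclosing curve of generation $i>3k+C$, then it meets no other curve. Consequently,
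\[
v_\Sigma(D_k)\le C4^k+C(k+1)D_k\le C4^k\le C\big(D_k^{4/3}+2^{-k_1}D_k^2\big).
\]
Since $2^{-k_1}$ is comparable to $N/D^2$, and consecutive $D_k$ are comparable, \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:vol}]
We have $p\ge ml\ge\frac32(l-1)$, because $l\le3$ when $m=1$. So the term $s^{4/3}$ in \eqref{growth} gives a convergent series in \eqref{tame}. The manifolds of Proposition~\ref{prop:examples} therefore satisfy
\[
\E(\Sigma)\le CN\Big(1+\big(N/D^n\big)^{l-1}\sum_{1\le2^j\le D}2^{j(n(l-1)-p)}\Big).
\]
Here the terms of \eqref{tame} with $2^j>D$ have been absorbed in the last summand. In the three cases of \eqref{Phi} choose, respectively,
\[
D=N^{\frac1n},\qquad D=N^{\frac1n}(\log N)^{\frac1p},\qquad D=N^{\frac{l-1}p}.
\]
For large $N$ these values lie in $[N^{1/n},N^{3/4}]$, and each gives $\E(\Sigma)\le CN$. Hence
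\[
\E(\Sigma)(\diam\Sigma)^\sigma\le CND^\sigma,\qquad\big(\E(\Sigma)^m\HM^m(\Sigma)^\sigma\big)^{1/(m+\sigma)}\le CN .
\]
In each case $\Phi(ND^\sigma)$ is comparable to $N$. For large $\Lambda$ we can thus choose $N\ge c\,\Phi(\Lambda)$ with $CND^\sigma\le\Lambda$. Rescaled to diameter $d$, the examples belong to $\Amn(E,d)$. For Theorem~\ref{thm:vol}, take $N$ to be a small multiple of $\Theta$ and rescale to volume $H$.

The examples are smooth and are distinguished by topological invariants. So the lower bounds hold for both notions of isotopy.
\end{proof}

Corollary~\ref{cor:crit} is the case $\sigma=0$ of Theorem~\ref{thm:main}, since every $\Sigma$ can be rescaled to diameter $1$ without changing its energy. Folding a row of $N$ round spheres shows that the order $\Phi(\Lambda)$ in Theorem~\ref{thm:betti} is optimal as well.

\begin{rem}[\textbf{Connected manifolds}]
For $m\ge3$ our examples are connected and pairwise not homotopy equivalent. So in that case Theorems~\ref{thm:main} and~\ref{thm:vol} also give the order of growth of the number of diffeomorphism, homeomorphism and homotopy types of connected manifolds.

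For $(m,n)=(1,3)$, $(2,3)$ and $(2,4)$ the lower bounds persist for connected manifolds too. There are exponentially many two-bridge knots with at most $N$ crossings \cite{ES}, and their $4$-plat presentations are chains. So are the boundaries of thin tubes around them, and the $2$-knots obtained by spinning them about a $2$-plane parallel to the axis. In each case the knot group is the fundamental group of the unbounded complementary component, and it determines a prime knot up to reflection \cite{GL}.
\end{rem}

\end{document}
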